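\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\ah}{\hat\alpha}
\newcommand{\ab}{\bar\alpha}
\newcommand{\xb}{\bar x}
\newcommand{\Ex}{\mathbb E}
\newcommand{\err}{\mathcal E}
\newcommand{\Cmp}{\mathcal Q}
\newcommand{\tp}{^\top}
\newcommand{\HH}[1]{[\![#1]\!]}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{The Stability Region and the Optimal Complexity of Compressed Push-Pull over Directed Networks}
\author{Claude}
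\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Compressed Push-Pull (CPP) solves decentralized optimization problems over directed networks using unbiased compression with relative variance $\omega$. It is known to converge linearly for strongly convex local functions if all its parameters are small enough. We determine, on every network and up to the boundary, the exact set of averaging parameters for which CPP converges at small stepsizes. The set does not depend on the objective, and the largest threshold valid on all networks is $1/(1+\omega)$. We then prove that optimally tuned CPP has worst-case complexity $\Theta((1+\omega)\kappa\tau\nu^{-1}\log(1/\epsilon))$. Here $\kappa$ is the condition number, $\tau$ is the mixing time, and $\nu$ is the inner product of the two stationary distributions. The upper bound needs only smoothness and the Polyak--{\L}ojasiewicz inequality for the average function. With a common stepsize, the optimal network factor is $\tau^{3/2}$ for two doubly stochastic matrices and $\tau$ when they coincide. We also identify a cubic stepsize restriction that is caused by compression alone.
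\end{abstract}

\section{Introduction}

We study a network of $n$ agents that seek a common solution of
\begin{equation}\label{eq:problem}
 \min_{x\in\mathbb R^d} f(x)=\frac1n\sum_{i=1}^n f_i(x).
\end{equation}
Only agent $i$ knows $f_i$, the links are directed, and every message is compressed. Such constraints arise in distributed learning and in wireless networks with limited bandwidth.

Gradient tracking gives linear convergence for \eqref{eq:problem} with constant stepsizes \cite{NOS}. On directed graphs, the Push-Pull/$\mathcal{AB}$ method \cite{PSXN,XK} averages the decision variables with a row stochastic matrix $R$ and the gradient trackers with a column stochastic matrix $C$. For doubly stochastic weights, the influence of the network on uncompressed tracking has been analyzed closely \cite{KLS,TCX,ACS}. For unbalanced weights, the available bounds involve the skewness of the stationary distribution \cite{LHXY} or series of matrix powers \cite{YP}, or they are specific to spanning trees \cite{YP2}.

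Compression is also best understood on undirected graphs. There, primal-dual methods converge linearly with unbiased compressors, and averaging parameters of order $1/(1+\omega)$ suffice \cite{LEAD,KKJRS}. The tracking methods of \cite{BEER,MOTEF} allow nonconvex functions and biased compressors, with complexity cubic in the inverse spectral gap. On directed graphs, the compressed consensus method of \cite{TU} uses an averaging parameter proportional to the spectral gap.

The work closest to ours is that of Song, Shi, Pu and Yan \cite{CPP}, who introduced CPP. It has three averaging parameters $\beta,\gamma,\eta$ and stepsizes $\alpha_i$. Their main theorem gives linear convergence for smooth strongly convex $f_i$ when $\eta<1/(2\omega)$, $\beta=\beta'\gamma^2$, $\max_i\alpha_i=\alpha'\gamma^3$, and $\gamma$ lies below a threshold depending on both the network and the objective. On a fixed network, the complexity certified by their proof is at least of order $\omega\kappa^4$ (Remark~\ref{rem:compare}). Liao, Li, Pu and Chang \cite{RCPP} later modified the method to handle biased compressors, absolute errors, and the Polyak--{\L}ojasiewicz (PL) condition. For general unbiased compressors, their conditions limit the averaging parameter of the tracker to $O(\omega^{-4})$ times a network constant. Neither paper gives a lower bound.

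In this paper we keep CPP unchanged and find out how much compression it tolerates and what the compression costs. Our contributions are the following.
\begin{itemize}
\item We give an exact stability criterion (Theorem~\ref{thm:region}). CPP converges at small stepsizes if two explicit $n\times n$ nonnegative matrices have spectral radius below $1/\omega$, and it can fail if one of the radii exceeds $1/\omega$. The criterion holds on every network when $\beta\le\eta<1/(1+\omega)$ and $\gamma<1/(1+\omega)$. This threshold is best possible.
\item We prove explicit rates without any convexity (Theorem~\ref{thm:rate} and Corollary~\ref{cor:rate}). The number of iterations per digit of accuracy is $O((1+\omega)\kappa\Gamma)$. Here $\Gamma=\tau/\nu$ in general, $\Gamma=\tau^{3/2}$ for doubly stochastic $R$ and $C$, and $\Gamma=\tau$ if $R=C$. The hidden constants are absolute.
\item We show that no choice of parameters improves the first bound, and that no choice with a common stepsize improves the other two (Theorem~\ref{thm:lower}).
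\item We show that compression can make CPP unstable at stepsizes that are safe without it, even for admissible averaging parameters (Proposition~\ref{prop:cubic}). Letting only a suitable subset of the agents take gradient steps avoids this loss.
\end{itemize}
The optimality statements concern CPP. Methods with momentum can have a better dependence on $\kappa$ \cite{APD,HHY}.

The proofs use exponentially weighted norms and small-gain arguments, as in \cite{NOS}. The form of the stability criterion comes from mean-square small-gain theory \cite{LS,Elia}. The explicit rates rest on two dimension-free inequalities for nonreversible Markov chains (Lemma~\ref{lem:area}), which we have not found in the literature. Their proofs adapt three classical ideas: the polygon argument of \cite{DD}, the antisymmetrization of \cite{KM}, and the area functional of \cite{BB}.

Section~\ref{sec:notation} fixes the setting. Section~\ref{sec:region} determines the admissible parameters, Section~\ref{sec:rates} derives the rates, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:concl} lists what remains open. Three lemmas are proved in the Supplementary Material.

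\section{Notation and Assumptions}\label{sec:notation}

Local vectors such as $x_i^k$ form the rows of the matrix with the corresponding capital letter. The $i$-th row of $F^k$ is $F_i^k=\nabla f_i(x_i^k)$. We write $\one$ for the all-ones vector and $\one_j$ for the $j$-th unit vector. The symbols $|\cdot|$, $|\cdot|_1$ and $|\cdot|_{\rm op}$ denote the Euclidean (Frobenius) norm, the sum of the absolute values of all entries, and the spectral norm. The spectral radius is $\varrho(\cdot)$. The relation $a\lesssim b$ means that $a$ is at most an absolute constant times $b$.

\begin{assumption}\label{as:f}
Every $\nabla f_i$ is $L$-Lipschitz. The function $f$ has a minimum value $f^*$, and $|\nabla f(x)|^2\ge2\mu(f(x)-f^*)$ for all $x$, where $0<\mu\le L$. We put $\kappa=L/\mu$.
\end{assumption}

This holds in particular for the $L$-smooth, $\mu$-strongly convex $f_i$ considered in \cite{CPP}.

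\begin{assumption}\label{as:net}
The nonnegative matrices $R$ and $C$ are supported on the communication graph, with $R\one=\one$ and $\one\tp C=\one\tp$. The graphs of $R$ and $C\tp$ have spanning trees with a common root.
\end{assumption}

By \cite[Lemma~1]{PSXN}, there are unique probability vectors with $\pi_R\tp R=\pi_R\tp$ and $C\pi_C=\pi_C$, and their \emph{overlap} $\nu=\pi_R\tp\pi_C$ is positive. They may have zero entries. The \emph{mixing time} $\tau$ is the least integer $t\ge1$ such that, entrywise,
\begin{equation}\label{eq:tau}
 \Big(\frac{I+R}{2}\Big)^t\ge\frac12\one\pi_R\tp,\qquad
 \Big(\frac{I+C}{2}\Big)^t\ge\frac12\pi_C\one\tp .
\end{equation}
This is the mixing time of the lazy chains in separation distance, and it is finite.

\begin{assumption}\label{as:comp}
The compressor $\Cmp$ satisfies $\Ex\,\Cmp(x)=x$ and $\Ex|\Cmp(x)-x|^2\le\omega|x|^2$ for all $x$. Different calls use independent randomness.
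\end{assumption}

The \emph{erasure compressor} returns $(1+\omega)x$ with probability $1/(1+\omega)$ and $0$ otherwise. It attains the variance bound with equality.

\section{CPP and Its Admissible Parameters}\label{sec:region}

Let $\al=\Diag(\alpha_1,\dots,\alpha_n)$ with $\alpha_i\ge0$, and put $\ah=\max_i\alpha_i$ and $\ab=n\pi_R\tp\al\pi_C$. Starting from any $X^0$, with $Y^0=F^0$ and $U^0=0$, CPP \cite{CPP} performs
\begin{equation}\label{eq:cpp}
\begin{aligned}
 \hat X^k&=U^k+\Cmp(X^k-U^k),\qquad \hat Y^k=\Cmp(Y^k),\\
 X^{k+1}&=(1-\beta)X^k+\beta R\hat X^k-\al Y^k,\\
 Y^{k+1}&=Y^k+\gamma(C-I)\hat Y^k+F^{k+1}-F^k,\\
 U^{k+1}&=(1-\eta)U^k+\eta\hat X^k ,
\end{aligned}
\end{equation}
where $\Cmp$ acts on each row. Each agent sends two compressed vectors per iteration. Define
\[
 D=X-U,\quad W=X-\hat X,\quad E=Y-\hat Y,\quad m=\pi_R\tp X,\quad \xi=\one\tp F .
\]
As in \cite{CPP}, the error includes the two quantities that are compressed:
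\[
 \err_k=\Ex\Big[\sum_i\big(f(x_i^k)-f^*\big)+|X^k-\one m^k|^2+|Y^k|^2+|D^k|^2\Big].
\]
A choice of parameters has \emph{time constant} $N$ on a class of instances if every instance in the class has $\err_k\le B(1-1/N)^k$ for some $B$ independent of $k$. An instance consists of the functions, the compressor and $X^0$. Accuracy $\epsilon$ is then reached in $N\log(B/\epsilon)$ iterations.

We identify a sequence $(v^k)_{k\ge0}$ with $\sum_kv^kz^{-k}$, and we write $s=z-1$ throughout. Introduce the filters
\begin{align*}
 G_R&=(s+\beta(I-R))^{-1},& G_R^\perp&=G_R-\one\pi_R\tp/s,& \Phi_R&=(\eta I-\beta sG_RR)/(s+\eta),\\
 G_C&=(s+\gamma(I-C))^{-1},& G_C^\perp&=G_C-\pi_C\one\tp/s,& \Phi_C&=I-sG_C .
\end{align*}
For $\beta,\gamma\in(0,1)$ and $\eta\in(0,1]$, the poles of $G_R^\perp,G_C^\perp,\Phi_R,\Phi_C$ lie in $|z|<1$. If $\beta=\eta$, then $\Phi_R=I-sG_R$. The recursion \eqref{eq:cpp} gives $D=(sX+\eta W)/(s+\eta)$ and
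\begin{align}
 X&=zG_RX^0-G_R\al Y-\beta G_RRW,\label{eq:X}\\
 Y&=\pi_C\xi+\tilde Y+\Phi_CE,\qquad\text{where }\tilde Y=sG_C^\perp F,\label{eq:Y}\\
 D&=\frac{s}{s+\eta}\big(zG_RX^0-G_R\al Y\big)+\Phi_RW.\label{eq:D}
\end{align}
Replacing $G_R$ by $G_R^\perp$ in \eqref{eq:X} gives $X-\one m$. For a filter $\Psi=\sum_k\Psi_kz^{-k}$, let $M(\Psi)$ be the matrix with entries $\sum_k(\Psi_k)_{ij}^2$. Stability will be decided by the number
\[
 \varrho_*=\max\{\varrho(M(\Phi_R)),\ \varrho(M(\Phi_C))\},
\]
which depends only on $R,C,\beta,\gamma,\eta$.

\subsection{Convergence Analysis for CPP}

Assume $0<\varepsilon:=\ab L\le1$, and put $r=(1-\ab\mu/2)^{1/2}$. Then $2(1-r)\le\varepsilon$. For a horizon $K$, define
\[
 \|v\|^2=\sum_{k=0}^Kr^{-2k}\,\Ex|v^k|^2,\qquad
 \HH{\Psi}^2=\sum_{k\ge0}r^{-2k}|\Psi_k|^2 .
\]
The first quantity is finite for all sequences produced by CPP. Let $\Psi$ be a causal rational filter with no poles in $|z|\ge r$. By Parseval's identity, $\HH\Psi^2$ is the mean of $|\Psi(z)|^2$ over the circle $|z|=r$, and $\|\Psi v\|\le\sup_{|z|=r}|\Psi(z)|_{\rm op}\|v\|$. By Assumption~\ref{as:comp}, the errors $e_j^k$ and $w_j^k$ have mean zero and are pairwise orthogonal in mean square. Hence
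\begin{equation}\label{eq:noise}
 \|\Psi E\|^2\le\omega\sum_j\HH{\Psi\one_j}^2\|y_j\|^2,\qquad
 \|\Psi W\|^2\le\omega\sum_j\HH{\Psi\one_j}^2\|d_j\|^2 .
\end{equation}
\emph{In inequalities between norms $\|\cdot\|$ we omit additive terms that do not depend on $K$.} They arise only from $X^0$ and the vectors $\nabla f_i(0)$.

\begin{lemma}\label{lem:hp}
Let $2(1-r)\le a\le1$ and $H_a=s/(s+a)$. Then $|s+a|\ge(|s|+a)/5$ on $|z|=r$, and $\HH{(s+a)^{-1}}^2\lesssim1/a$. If $\varphi$ is $L$-Lipschitz, then $\|H_a\varphi(v)\|\lesssim L\|H_av\|$.
\end{lemma}
\begin{proof}
We have $|s+a|\ge r-1+a\ge a/2$, which gives the first claim. The second follows from $\HH{(s+a)^{-1}}^2=1/(r^2-(1-a)^2)$. For the third, let $\tilde v=av/(s+a)$. Then $v-\tilde v=H_av$, $\tilde v^0=0$, and $\tilde v^{k+1}-\tilde v^k=a(H_av)^k$. Now use
$H_a\varphi(v)=H_a(\varphi(v)-\varphi(\tilde v))+(s+a)^{-1}s\varphi(\tilde v)$.
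The sequence $s\varphi(\tilde v)$ equals $z\varphi(0)$ plus the sequence of increments of $\varphi(\tilde v)$.
\end{proof}

The average $m$ is too noisy for a direct descent argument, so we use a smoothed version of it. Put $p=\ab/n$, and define
\[
 \xb^0=m^0,\qquad \xb^{k+1}=\xb^k-p\xi^k+\varepsilon q^k,\qquad q^k=m^k-\xb^k .
\]
Since $m^{k+1}=m^k-\pi_R\tp\al Y^k-\beta\pi_R\tp W^k$, equation \eqref{eq:Y} yields $q=-(q_1+q_2+q_3)$, where
\begin{equation}\label{eq:q}
 q_1=\pi_R\tp\al G_C^\perp H_\varepsilon F,\qquad
 q_2=\frac{\pi_R\tp\al\Phi_CE}{s+\varepsilon},\qquad
 q_3=\frac{\beta\pi_R\tp W}{s+\varepsilon}.
\end{equation}
The next lemma reduces convergence to a comparison of the two quantities
\[
 \Xi=\|\xi\|,\qquad \Delta=L\sum_i\|x_i-m\|+2nL\|q\| .
\]

\begin{lemma}\label{lem:red}
Under Assumption~\ref{as:f},
\begin{equation}\label{eq:HeF}
 \sum_i\|H_\varepsilon F_i\|\lesssim\Delta+\Xi .
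\end{equation}
If $\Delta\le\Xi/3+B$ and $\|Y\|+\|D\|\le B(1+\Xi)$ for some $B$ and all $K$, then $\err_k=O((1-\ab\mu/2)^k)$.
\end{lemma}
\begin{proof}
We have $H_\varepsilon\xb=(zm^0-p\xi+\varepsilon q)/(s+\varepsilon)$ and $\varepsilon=nLp$. Thus $nL\|H_\varepsilon\xb\|\lesssim\Xi+nL\|q\|$. Writing $x_i=(x_i-m)+q+\xb$ and applying Lemma~\ref{lem:hp} proves \eqref{eq:HeF}.

Let $g=\nabla f(\xb)$ and $u=\xi/n-g-Lq$, so that $\xb^{k+1}=\xb^k-\ab(g^k+u^k)$. Both $\|\xi-ng\|$ and $n\|u\|$ are at most $\Delta$. The hypothesis therefore gives $\Xi\le\frac32(n\|g\|+B)$ and $\|u\|^2\le\frac13\|g\|^2+9B^2$. By smoothness, $\ab L\le1$, and the PL inequality,
\[
 f(\xb^{k+1})-f^*\le f(\xb^k)-f^*-\frac\ab2|g^k|^2+\frac\ab2|u^k|^2
 \le r^2\big(f(\xb^k)-f^*\big)-\frac\ab4|g^k|^2+\frac\ab2|u^k|^2 .
\]
Multiply by $r^{-2k}$, take expectations and sum. This gives $\frac\ab{12}\|g\|^2\le f(\xb^0)-f^*+\frac92\ab B^2$. Hence $\|g\|$, $\Xi$, $\Delta$, $\|Y\|$ and $\|D\|$ are bounded uniformly in $K$. Finally, $f(x_i)-f^*\le(|g|^2+L^2|x_i-\xb|^2)/\mu$, so $\sum_kr^{-2k}\err_k<\infty$.
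\end{proof}

For necessary conditions we use quadratic functions, for which CPP is an affine system driven by $E$ and $W$.

\begin{lemma}\label{lem:nec}
Let $d=1$ and $\omega>0$, let the $f_i$ be quadratic, and use the erasure compressor. Let $\Psi$ be the transfer matrix of the whole system from $E$ to $Y$, or from $W$ to $D$. Suppose that all $x_i^0$ and $y_i^0$ are nonzero and that $\sum_k\err_k<\infty$. Then $M(\Psi)$ is finite and $\omega\varrho(M(\Psi))<1$. Moreover, $M(\Psi)_{ij}\ge2s\,\Psi_{ij}(1+s)^2$ for real $s>0$.
\end{lemma}
\begin{proof}
Let $v_i=\sum_k\Ex|y_i^k|^2\in(0,\infty)$. Each $y_i^k$ is its mean plus a linear combination of earlier, pairwise orthogonal errors. Therefore $v_i\ge|y_i^0|^2+\omega(M(\Psi)v)_i$, so $\omega M(\Psi)v<v$ entrywise. This bounds the spectral radius. The argument for $D$ is the same. The last claim follows from the Cauchy--Schwarz inequality, because $\Psi_0=0$ and $\sum_{k\ge1}(1+s)^{-2k}\le1/(2s)$.
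\end{proof}

\begin{lemma}\label{lem:univ}
On every network, $\varrho(M(\Phi_C))\le\gamma/(1-\gamma)$. If $\beta\le\eta<1$, then $\varrho(M(\Phi_R))\le\eta/(1-\eta)$.
\end{lemma}
\begin{proof}
See Supplementary Material~A.
\end{proof}

We can now describe the admissible parameters.

\begin{theorem}\label{thm:region}
Let Assumptions~\ref{as:net} and~\ref{as:comp} hold, with $\beta,\gamma\in(0,1)$ and $\eta\in(0,1]$.
\begin{enumerate}
\item[(i)] If $\omega\varrho_*<1$, there is $c>0$, depending only on $R,C,\omega,\beta,\gamma,\eta$, with the following property. Under Assumption~\ref{as:f}, all stepsizes with $\ab>0$ and $L\ah^2\le c\ab$ give $\err_k=O((1-\ab\mu/2)^k)$.
\item[(ii)] If $\omega\varrho_*>1$, then for $f_i(x)=\mu x^2/2$, $x_i^0=1$ and the erasure compressor, $\sum_k\err_k=\infty$ for all sufficiently small stepsizes.
\item[(iii)] Case (i) holds on every network if $\beta\le\eta<1/(1+\omega)$ and $\gamma<1/(1+\omega)$. If $\gamma>1/(1+\omega)$, or if $\beta=\eta>1/(1+\omega)$, then case (ii) holds on all sufficiently long directed cycles.
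\end{enumerate}
\end{theorem}
\begin{proof}
(i) In this part the constants in $\lesssim$ may depend on $R,C,\omega,\beta,\gamma,\eta$. Since $\ab\le n\ah$, we have $L\ah\le nc$, so $r\to1$ as $c\to0$. Let $M^r(\Phi)$ have entries $\HH{\Phi_{ij}}^2$. These entries decrease to those of $M(\Phi)$ as $r\uparrow1$. We can thus fix $\theta>0$ and $r_0<1$ such that $(1+\theta)\omega\varrho(M^{r_0}(\Phi))<1$ for $\Phi=\Phi_R$ and $\Phi=\Phi_C$. Take $c$ so small that $r\ge r_0$.

By \eqref{eq:Y} and \eqref{eq:noise}, the numbers $v_i=\|y_i\|^2$ satisfy
\[
 v_i\le(1+\theta^{-1})\|\pi_{C,i}\xi+\tilde y_i\|^2+(1+\theta)\omega\,(M^{r_0}(\Phi_C)v)_i .
\]
The matrix $I-(1+\theta)\omega M^{r_0}(\Phi_C)$ has a nonnegative inverse, and $\tilde Y=zG_C^\perp H_1F$. So Lemma~\ref{lem:hp} gives $\|Y\|\lesssim\Xi+L\|H_1X\|$. The same argument applied to \eqref{eq:D} gives $\|D\|\lesssim\ah\|Y\|$. By \eqref{eq:X},
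\[
 \|H_1X\|+\|X-\one m\|\lesssim\ah\|Y\|+\|D\|\lesssim\ah\|Y\| .
\]
For small $c$ it follows that $\|Y\|\lesssim\Xi$ and $L\|X-\one m\|\lesssim c\,\Xi$. Next, \eqref{eq:HeF} gives $L\|q_1\|\lesssim c(\Delta+\Xi)$, and \eqref{eq:noise} gives
\[
 L\|q_2\|+L\|q_3\|\lesssim L\ah\,\varepsilon^{-1/2}\,\Xi\le\sqrt c\,\Xi .
\]
Hence $\Delta\le\Xi/3$ for small $c$, and Lemma~\ref{lem:red} applies.

(ii) At $\al=0$, the two transfer matrices in Lemma~\ref{lem:nec} are $\Phi_C$ and $\Phi_R$. Their coefficients depend continuously on $\al$. Finitely many coefficients already make one of the spectral radii exceed $1/\omega$, and this persists for small $\al$. Now apply Lemma~\ref{lem:nec}.

(iii) The first claim is Lemma~\ref{lem:univ}. If $C$ is the cyclic shift on $n$ agents, then $M(\Phi_C)$ is circulant. By Parseval's identity, its row sums are
\[
 \frac1n\sum_{\lambda^n=1,\ \lambda\ne1}\frac{\gamma^2|1-\lambda|^2}{1-|1-\gamma+\gamma\lambda|^2}=\frac{n-1}{n}\,\frac{\gamma}{1-\gamma}.
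\]
The same computation applies to $\Phi_R$ when $\beta=\eta$.
\end{proof}

\section{Explicit Convergence Rates}\label{sec:rates}

To make the constants absolute, we need Euclidean estimates for $G_R$ and $G_C$ that involve neither $n$ nor the small entries of $\pi_R$ and $\pi_C$. The following lemma supplies them. It holds for every stochastic matrix, with no assumption on mixing.

\begin{lemma}\label{lem:area}
Let $Q$ be column stochastic, $0<b<1$, and $P=(1-b)I+bQ$.
\begin{enumerate}
\item[(a)] Every real vector $u$ satisfies $\sum_{k\ge0}|P^k(I-P)u|^2\le\frac{b}{(1-b)^2}|u|_1^2$.
\item[(b)] If $(1+s-P)u=\one_j$ with $s$ and $u$ complex, then $|\im s|\,|u|^2\le|\re s|\,|u|_1^2+2|u|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Supplementary Material~B.
\end{proof}

For $0<b\le1/8$, put
\[
 T=\tau/b,\qquad H=H_{1/T},\qquad \ell=|s|+1/T,\qquad g=\min\{T,\sqrt\tau/|s|\}.
\]
These quantities satisfy $1\le\ell g\le2\sqrt\tau$.

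\begin{lemma}\label{lem:filters}
Let $Q$ be column stochastic with stationary probability vector $\pi$, and suppose $((I+Q)/2)^\tau\ge\frac12\pi\one\tp$. Put $G=(s+b(I-Q))^{-1}$, $G^\perp=G-\pi\one\tp/s$ and $\Phi=I-sG$. Suppose that $(1-r)T$ is below a sufficiently small absolute constant. Then $G^\perp$ has no poles in $|z|\ge r$. For $\Psi\in\{G^\perp,HG\}$, $\Psi'\in\{sG,\Phi\}$, all $i,j$, and $|z|=r$,
\begin{gather}
 |\Psi\one_j|_1\lesssim g,\qquad|\Psi\one_j|^2\lesssim g/\ell,\qquad\HH{\Psi\one_j}^2\lesssim T,\label{eq:f1}\\
 |\Psi'\one_j|^2\lesssim\sqrt\tau,\qquad\HH{\Phi\one_j}^2\le2b,\label{eq:f2}\\
 \sum_l\pi_l^2|\Psi'_{il}|^2\lesssim\sqrt\tau\,\pi_i^2,\qquad\sum_l\pi_l^2\HH{\Phi_{il}}^2\le2b\,\pi_i^2 .\label{eq:f3}
\end{gather}
\end{lemma}
\begin{proof}
See Supplementary Material~C.
\end{proof}

\begin{theorem}\label{thm:rate}
There is an absolute constant $c\in(0,1)$ such that the following holds under Assumptions~\ref{as:f}--\ref{as:comp}. Let $0<b\le1/(8(1+\omega))$, $T=\tau/b$ and $\ab>0$. Then $\err_k=O((1-\ab\mu/2)^k)$ in each of these cases.
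\begin{enumerate}
\item[(i)] The network is arbitrary, $\beta=\gamma=\eta=b$, and
\begin{equation}\label{eq:steps}
 nLT\ah\le c,\qquad \omega b\,(nLT)^3\,|\al\pi_R|^2|\al\pi_C|^2\le c\,\ab/n .
\end{equation}
\item[(ii)] $R$ and $C$ are doubly stochastic, $\beta=\gamma=\eta=b$, and $\alpha_i=\alpha\le c/(LT\sqrt\tau)$ for all $i$.
\item[(iii)] $R=C$, $\beta=\eta=b/2$, $\gamma=b$, and $\alpha_i=\alpha\le c/(LT)$ for all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
In all cases $\varepsilon\le c/T$, so Lemmas~\ref{lem:hp} and~\ref{lem:filters} apply. The choice $Q=C$ bounds the columns of the filters of $C$, and $Q=R\tp$ bounds the rows of the filters of $R$. We use $\omega b\le1/8$ and $\omega\tau\le T$ repeatedly. Note that
\begin{equation}\label{eq:Yt}
 \tilde Y=(s+1/T)\,G_C^\perp\,HF .
\end{equation}

\emph{Case (i).} Put $a_R=|\al\pi_R|$, $a_C=|\al\pi_C|$ and $h=nL\max_i\|Hx_i\|$. By Lemma~\ref{lem:hp}, $\sum_j\|HF_j\|\lesssim h$.

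\emph{Step 1: the trackers.} The columns of $(s+1/T)G_C^\perp$ have squared norm $\lesssim\ell g\lesssim\sqrt\tau$. Hence $\|\tilde Y\|^2\lesssim\sqrt\tau h^2$. By \eqref{eq:Y} and \eqref{eq:noise},
\[
 \|y_i\|^2\le4\pi_{C,i}^2\Xi^2+4\|\tilde y_i\|^2+\sum_j2\omega\HH{(\Phi_C)_{ij}}^2\|y_j\|^2 .
\]
By \eqref{eq:f2}, the matrix in the last term has column sums at most $1/2$. By \eqref{eq:f3}, it maps the vector $(\pi_{C,i}^2)_i$ to at most half of that vector. Summing the Neumann series gives numbers $\zeta_i\ge0$ with
\begin{equation}\label{eq:ybound}
 \|y_i\|^2\le8\pi_{C,i}^2\Xi^2+\zeta_i,\qquad\sum_i\zeta_i\lesssim\sqrt\tau\,h^2 .
\end{equation}

\emph{Step 2: the effect of the trackers on $X$ and $D$.} Let $\psi$ be a row of one of the three filters
\begin{equation}\label{eq:three}
 HG_R,\qquad G_R^\perp,\qquad\sqrt\tau\,\frac{s}{s+\beta}\,G_R .
\end{equation}
For the first two, $|\psi|^2\lesssim g/\ell$ and $\HH\psi^2\lesssim T$. For the third, $|\psi|^2\lesssim\tau^{3/2}/b^2=T^2/\sqrt\tau$. Together with \eqref{eq:f2}, this shows in all three cases that
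\[
 |\psi|\lesssim T,\qquad|\psi|^2\ell g\lesssim T^2,\qquad\HH{\psi\al\Phi_C\one_j}^2\lesssim\ah^2T\sqrt\tau .
\]
The first bound gives $\|\psi\al\pi_C\xi\|\lesssim Ta_C\Xi$. The second and \eqref{eq:Yt} give $\|\psi\al\tilde Y\|\lesssim T\ah h$. For the noise we use \eqref{eq:noise} and \eqref{eq:ybound}. We treat the terms $\pi_{C,j}^2\Xi^2$ with the first bound and \eqref{eq:f3}, and the terms $\zeta_j$ with the third bound:
\[
 \|\psi\al\Phi_CE\|^2\lesssim\omega T^2\Xi^2\sum_{l,j}\alpha_l^2\HH{(\Phi_C)_{lj}}^2\pi_{C,j}^2+\omega\ah^2T\tau h^2
 \lesssim T^2a_C^2\Xi^2+T^2\ah^2h^2 .
\]
Therefore $\|\psi\al Y\|\lesssim Z:=T(a_C\Xi+\ah h)$.

\emph{Step 3: consensus.} By \eqref{eq:f2}, each row of $\Phi_RW$ has norm at most $\frac12\max_j\|d_j\|$. So \eqref{eq:D} and Step~2 give $\max_j\|d_j\|\lesssim Z/\sqrt\tau$. The rows of $G_RR=RG_R$ are averages of rows of $G_R$. By \eqref{eq:f1}, the $W$-term of \eqref{eq:X} thus contributes $\lesssim b^2\omega TZ^2/\tau\le Z^2$ to each of $\|Hx_i\|^2$ and $\|x_i-m\|^2$. Hence $\|Hx_i\|+\|x_i-m\|\lesssim Z$. In particular $h\lesssim nLTa_C\Xi+ch$, and for small $c$,
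\begin{equation}\label{eq:h}
 h+L\sum_i\|x_i-m\|\lesssim nLTa_C\,\Xi\le c\,\Xi .
\end{equation}

\emph{Step 4: the average.} By \eqref{eq:f1} and \eqref{eq:HeF}, $nL\|q_1\|\lesssim nLT\ah(\Delta+\Xi)\le c(\Delta+\Xi)$. Put $V=p^2\Xi^2+a_R^2h^2$. On the circle $|z|=r$, Minkowski's inequality and \eqref{eq:f3} give
\[
 \sum_j|\pi_R\tp\al\Phi_C\one_j|^2\pi_{C,j}^2
 \le\Big(\sum_l\pi_{R,l}\alpha_l\Big(\sum_j|(\Phi_C)_{lj}|^2\pi_{C,j}^2\Big)^{1/2}\Big)^2\lesssim\sqrt\tau\,p^2 .
\]
Also $|\pi_R\tp\al\Phi_C\one_j|^2\lesssim\sqrt\tau a_R^2$. With \eqref{eq:noise} and \eqref{eq:ybound} we obtain $\|q_2\|^2\lesssim\omega\tau V/\varepsilon$.

For $q_3$, let $S=\|\Diag(\pi_R)D\|$, so that $\|q_3\|^2\lesssim b^2\omega S^2/\varepsilon$. Apply \eqref{eq:f3} with $Q=R\tp$. It shows that $\|\Diag(\pi_R)\Phi_RW\|\le S/2$, and that column $l$ of $\Diag(\pi_R)sG_R/(s+b)$ has norm $\lesssim\pi_{R,l}\tau^{1/4}/b$. By \eqref{eq:D} and \eqref{eq:ybound},
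\[
 S\lesssim\frac{\tau^{1/4}}b\sum_l\pi_{R,l}\alpha_l\|y_l\|\lesssim\frac{\tau^{1/4}}b\big(p\,\Xi+a_R\tau^{1/4}h\big).
\]
So $\|q_3\|^2\lesssim\omega\tau V/\varepsilon$ as well. Now use $\varepsilon=nLp$, $p\le\ah$, \eqref{eq:h} and \eqref{eq:steps}:
\[
 (nL)^2\big(\|q_2\|^2+\|q_3\|^2\big)\lesssim\omega b\Big(nLTp+\frac{(nLT)^3a_R^2a_C^2}{p}\Big)\Xi^2\lesssim c\,\Xi^2 .
\]
Thus $\Delta\lesssim\sqrt c\,\Xi+c\Delta$, and Lemma~\ref{lem:red} applies for small $c$.

\emph{Cases (ii) and (iii).} Here $\pi_R=\pi_C=\one/n$ and $\ab=\alpha$. Lemma~\ref{lem:filters} applies to $R$, $C$ and both transposes. In (iii) we use it with $b/2$ for $R$, which changes only absolute constants. A spectral norm is at most the larger of the maximal absolute row and column sums. Hence $G_R^\perp$, $G_C^\perp$ and $HG_R$ have spectral norm $\lesssim g$, and each filter $\Psi$ in \eqref{eq:three} has $|\Psi|_{\rm op}\lesssim T$.

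Put $h=L\|HX\|$ and $\Xi'=\Xi/\sqrt n$. From \eqref{eq:Y}, \eqref{eq:Yt} and $\|\Phi_CE\|\le\|Y\|/2$ we get $\|Y\|\lesssim\Xi'+\sqrt\tau h$. We claim that
\begin{equation}\label{eq:chi}
 \|\Psi Y\|\lesssim T(\Xi'+\chi h),\qquad\text{with $\chi=\sqrt\tau$ in (ii) and $\chi=1$ in (iii).}
\end{equation}
In (ii) this is immediate. In (iii), the relation $\gamma=2\beta$ gives
\[
 sG_RG_C=2G_C-G_R,\qquad G_R\Phi_C=2(G_R^\perp-G_C^\perp)=2(\Phi_C-\Phi_R)/s .
\]
On vectors with zero sum, $\Psi$ acts as $\varphi G_R^\perp$, where $\varphi\in\{H,1,\sqrt\tau s/(s+\beta)\}$ satisfies $|\varphi|g\lesssim T$. The first identity shows that $|(s+1/T)G_R^\perp G_C^\perp|_{\rm op}\lesssim g$, so $\|\Psi\tilde Y\|\lesssim Th$. The second identity, with \eqref{eq:f1} and \eqref{eq:f2}, shows that $\HH{\Psi\Phi_C\one_j}^2\lesssim T$. Hence $\|\Psi\Phi_CE\|^2\lesssim\omega T\|Y\|^2\lesssim T^2(\Xi'^2+h^2)$. This proves \eqref{eq:chi}.

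Let $Z=\alpha T(\Xi'+\chi h)$. We argue as in Step~3, with columns in place of rows. We have $\|\Phi_RW\|\le\|D\|/2$, so $\|D\|\lesssim Z/\sqrt\tau$. The columns of $G_RR$ are averages of columns of $G_R$, so $\|HX\|+\|X-\one m\|\lesssim Z$. Since $\alpha LT\chi\le c$, it follows that $Z\lesssim\alpha T\Xi'$ and $L\sum_i\|x_i-m\|\lesssim c\,\Xi$. Finally, $q_1=q_2=0$, because $\one\tp G_C^\perp=\one\tp\Phi_C=0$, and
\[
 (nL)^2\|q_3\|^2\lesssim L^2b^2\omega\|D\|^2/\varepsilon\lesssim\alpha LT\,\Xi'^2\le c\,\Xi^2 .
\]
Lemma~\ref{lem:red} applies again.
\end{proof}

\begin{corollary}\label{cor:rate}
Under Assumptions~\ref{as:f}--\ref{as:comp}, CPP attains the following time constants.
\begin{center}
\begin{tabular}{lll}
\hline
Network & Stepsizes & Time constant\\ \hline
arbitrary & $\alpha_i\in\{0,\alpha\}$ & $O((1+\omega)\kappa\tau/\nu)$\\
arbitrary & common & $O((1+\omega)\kappa\tau/\nu^{4/3})$\\
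$R$, $C$ doubly stochastic & common & $O((1+\omega)\kappa\tau^{3/2})$\\
$R=C$ & common & $O((1+\omega)\kappa\tau)$\\ \hline
\end{tabular}
\end{center}
\end{corollary}
\begin{proof}
Take $b=1/(8(1+\omega))$. Theorem~\ref{thm:rate} gives the time constant $2/(\ab\mu)$, so the last two rows are immediate. For the second row, $\alpha=c\nu^{1/3}/(nLT)$ satisfies \eqref{eq:steps}, and $\ab=n\alpha\nu$.

For the first row, let $\mathcal A$ be either $\{i:\pi_{C,i}\le\pi_{R,i}\}$ or its complement, chosen so that $\nu_{\mathcal A}=\sum_{i\in\mathcal A}\pi_{R,i}\pi_{C,i}\ge\nu/2$. Put $\alpha_i=\alpha=c/(nLT)$ on $\mathcal A$ and $\alpha_i=0$ elsewhere. One of $|\al\pi_R|^2$ and $|\al\pi_C|^2$ is at most $\alpha^2\nu_{\mathcal A}$, and the other is at most $\alpha^2$. Since $\ab=n\alpha\nu_{\mathcal A}$, condition \eqref{eq:steps} holds, and $\ab\ge c\nu/(2LT)$.
\end{proof}

\begin{remark}
Only the stepsizes depend on the network and the objective. Random sparsification shortens messages by the factor $1+\omega$, so the resulting bounds on total traffic per digit do not grow with $\omega$. The additive terms omitted above are multiplied only by polynomials in $n$, $T$, $\kappa$ and $1/(\ab L)$, once we normalize $L=1$. These parameters therefore enter $\log(B/\epsilon)$ only logarithmically.
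\end{remark}

\begin{remark}\label{rem:compare}
The rate in \cite{CPP} is the spectral radius of a nonnegative $5\times5$ matrix $A$. The inequality $\varrho(A)<1$ requires $A_{13}A_{35}A_{51}<(1-A_{11})(1-A_{33})$. On a fixed network, the constants of \cite{CPP} turn this into $\gamma=O(1/(\omega\kappa^2))$ and $\ah L=O(\gamma/\kappa)$. Hence $1-\varrho(A)\le1-A_{11}=O(1/(\omega\kappa^4))$.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

In this section $d=1$, the compressor is the erasure compressor, and $f_i(x)=h_ix^2/2+c_ix$ with $\sum_ic_i=0$ and $\sum_ih_i\ge n\mu$. The pair $(\Ex X^k,\Ex Y^k)$ then evolves linearly. Its eigenvalues $1+s$ and eigenvectors $(x,y)$ are given by
\begin{equation}\label{eq:eig}
 (s+\beta(I-R))x=-\al y,\qquad(s+\gamma(I-C))y=s\Diag(h)x .
\end{equation}
If $s\ne0$, then $\sum_iy_i=\sum_ih_ix_i$. The real and imaginary parts of the eigenvector are therefore initial states of CPP for suitable $c_i$. By Jensen's inequality, a time constant $N$ forces $|1+s|^2\le1-1/N$. In particular, every solution with $s\ne0$ satisfies
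\begin{equation}\label{eq:test}
 \re s<0\qquad\text{and}\qquad N\ge1/(2|s|).
\end{equation}
Two of our examples reduce to the same pair of agents. Agent~2 pulls from agent~1 at rate $\beta'$, and the trackers are redistributed according to $\pi=(\theta,1-\theta)\tp$ at rate $\gamma'$. With $t=s/(s+\gamma')$, equations \eqref{eq:eig} become
\begin{equation}\label{eq:two}
 sx_1=-\alpha_1y_1,\quad(s+\beta')x_2=\beta'x_1-\alpha_2y_2,\quad
 y_i=th_ix_i+(1-t)\pi_i(h_1x_1+h_2x_2).
\end{equation}

\begin{theorem}\label{thm:lower}
There is an absolute constant $K_0$ such that the following holds for all $\omega\ge0$, $\kappa\ge K_0$, integers $\tau\ge K_0$, and $0<\nu\le1/K_0$. In each case below there is a network of the stated type, with mixing time at most $\tau$, on which the stated bound holds for all $\beta,\gamma,\eta\in(0,1]$.
\begin{enumerate}
\item[(a)] The overlap is $\nu$, the stepsizes $\alpha_i\ge0$ are arbitrary, and every time constant on the class of Assumptions~\ref{as:f} and~\ref{as:comp} satisfies $N\gtrsim(1+\omega)\kappa\tau/\nu$.
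\end{enumerate}
In the remaining cases the stepsize is common, and the class may be restricted to $\mu$-strongly convex $f_i$.
\begin{enumerate}
\item[(b)] $R=C$, and $N\gtrsim(1+\omega)\kappa\tau$.
\item[(c)] The overlap is $\nu$, and $N\gtrsim(1+\omega)\kappa\tau/\nu$.
\item[(d)] $R$ and $C$ are doubly stochastic, and $N\gtrsim(1+\omega)\kappa\tau^{3/2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Part (a).} Take $n=3$, $\delta=2/\tau$, $R=\one\one_1\tp$ and $\pi_C=(\nu,1-\nu,0)\tp$. The first two columns of $C$ are $(1-\delta)\one_j+\delta\pi_C$, and the third is $\pi_C$. Since $C\ge\delta\pi_C\one\tp$, the mixing time is at most $\tau$. When $y_3=0$, agents 1 and 2 obey \eqref{eq:two} with $\theta=\nu$, $\beta'=\beta$ and $\gamma'=\gamma\delta$.

First take $h=(3\mu,0,0)$. Then $y_3^{k+1}=y_3^k-\gamma\Cmp(y_3^k)$, so convergence requires $(1-\gamma)^2+\gamma^2\omega<1$. That is, $\gamma<2/(1+\omega)$. Also $\alpha_1>0$, since otherwise $\Ex x_1^k$ is constant. When $y_3=0$, the pair $(\Ex x_1^k,\Ex y_1^k)$ has characteristic polynomial $s^2+(\gamma'+a)s+a\gamma'\nu$, where $a=3\mu\alpha_1$. Its roots are real, and one of them has $0<|s|\le2a\nu$. By \eqref{eq:test}, $N\ge1/(12\mu\alpha_1\nu)$.

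Next take $h=(3\mu-L,L,0)$, with $\kappa\ge12$. For real $s>0$, put $x_1=1$ and solve all equations in \eqref{eq:two} except the first. With $t'=(1-t)(1-\nu)$,
\[
 x_2=\frac{\beta+\alpha_2t'|h_1|}{s+\beta+\alpha_2L(t+t')}\in[0,1],\qquad y_1\le th_1+3\mu(1-t).
\]
At $s=\gamma'$ we get $y_1\le-L/4$. The function $s+\alpha_1y_1(s)$ is continuous and tends to $+\infty$. So it has a positive zero if $\alpha_1L>4\gamma'$, which \eqref{eq:test} forbids. Hence $\alpha_1L\le16/((1+\omega)\tau)$, and $N\ge(1+\omega)\kappa\tau/(192\nu)$.

\emph{A construction for (b)--(d).} From now on $h_i=L$ for all $i$, or $h_i=\mu$ for all $i$. Put $\sigma=\max\{\beta,\gamma\}$. Given a base network $(R_0,C_0)$, give each agent a twin and set
\[
 R=\tfrac12R_0\otimes J+\tfrac12I\otimes S,\qquad C=\tfrac12C_0\otimes J+\tfrac12I\otimes S .
\]
Here $S$ is the $2\times2$ swap matrix and $J=(I+S)/2$. This halves the overlap. It multiplies the mixing time by $O(1)$, because
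$\frac{I+R}2=\frac14I+\frac14I\otimes J+\frac12\,\frac{I+R_0}2\otimes J$, and likewise for $C$. Each base network below has mixing time $O(1/\delta)$, and we take $\delta$ to be a suitable constant multiple of $1/\tau$.

On vectors that agree on twins, $I-R$ and $I-C$ act as $\frac12(I-R_0)$ and $\frac12(I-C_0)$. On vectors with opposite values on twins, $R=C=-\frac12I$. We claim that, if CPP has a finite time constant, then
\begin{equation}\label{eq:twin}
 \alpha L\lesssim\sigma\quad\Longrightarrow\quad\sigma\lesssim1/(1+\omega).
\end{equation}
We may assume $\omega\ge1$. Put $a=\alpha L$. On the second subspace, the transfer matrices of Lemma~\ref{lem:nec} are the scalars
\[
 \psi_Y=\frac{3\gamma/2}{s+\frac{3\gamma}2+\frac{as}{s+3\beta/2}},\qquad
 \psi_D=\frac{\eta}{s+\eta}+\frac{s}{s+\eta}\cdot\frac{\beta/2}{s+\frac{3\beta}2+\frac{as}{s+3\gamma/2}} .
\]
At $s=\sigma$, one of them, say $\psi$, is at least $\sigma/(5\sigma+2a)\gtrsim1$. Both transfer matrices commute with $I\otimes S$, and the projection of $\one_j$ on the second subspace has squared norm $1/2$. So every column sum of the corresponding $M(\Psi)$ is at least $\frac12M(\psi)\gtrsim\sigma$. Lemma~\ref{lem:nec} gives $\omega\sigma\lesssim1$, which proves \eqref{eq:twin}.

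\emph{Parts (b) and (c).} Let $\Lambda$ be the identity minus the cyclic shift on five points. Take $R_0=I-\delta\Lambda_R$ and $C_0=I-\delta\Lambda_C$, with $\delta\le1/2$. In (b), $\Lambda_R=\Lambda_C=\Lambda$. In (c), put $\theta=10\nu$, $\pi=(\theta,1-\theta)\tp$, and
\[
 \Lambda_R=I_2\otimes\Lambda+\tfrac12(I_2-\one\one_1\tp)\otimes I_5,\qquad
 \Lambda_C=I_2\otimes\Lambda+\tfrac12(I_2-\pi\one\tp)\otimes I_5 .
\]
The chains in (c) move around the cycle and resample one of two layers, each at a rate of order $\delta$. Their mixing time is thus $O(1/\delta)$, uniformly in $\theta$. The overlap after adding twins is $\nu$.

Let $\lambda=1-e^{2\pi\ii/5}$. The matrix $\Lambda_C\Lambda_R$ has the eigenvalue $\lambda^2$ in (b). In (c) at $\theta=0$ it is block triangular and has the eigenvalue $\lambda(\lambda+\frac12)$. Both numbers have negative real part, since $\cos(2\pi/5)>1/4$. Substitute $s=\beta\gamma\delta^2\zeta/(4\alpha L)$ in \eqref{eq:eig}, with $h_i=L$. On vectors that agree on twins, the eigenvalue equation becomes
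\[
 \det\Big[\Big(\Lambda_C+\frac{\beta\delta\zeta}{2\alpha L}\Big)\Big(\Lambda_R+\frac{\gamma\delta\zeta}{2\alpha L}\Big)+\zeta\Big]=0 .
\]
By Rouch\'e's theorem, it has a root with $\re\zeta>0$ whenever $\sigma\delta/(\alpha L)$ and, in (c), $\theta$ are below an absolute constant. So \eqref{eq:test} forces $\alpha L\lesssim\sigma\delta$, and \eqref{eq:twin} gives $\alpha L\lesssim\delta/(1+\omega)$.

Now take $h_i=\mu$ and put $a=\alpha\mu$. In (b), constant vectors solve \eqref{eq:eig} with $s=-a$, which proves the bound. In (c), vectors that are constant on each layer obey \eqref{eq:two} with $\beta'=\beta\delta/4$ and $\gamma'=\gamma\delta/4$. With $x_1=1$ and $u=1+x_2$, these equations read
\[
 s(s+\gamma'+a)+a\gamma'\theta u=0,\qquad u=\frac{s+2\beta'+at}{s+\beta'+a(1-(1-t)\theta)} .
\]
Let $s_0=8\theta a\gamma'/(a+\gamma')$. For $\theta\le1/32$ we have $s_0\le\min\{a,\gamma'\}/4$. On $[-s_0,0]$, the denominator of $u$ exceeds $\beta'$ and the numerator is at most $2\beta'$, so $u\le2$. The left side of the first equation is therefore negative at $-s_0$, and it is positive at $0$. This gives a root with $0<|s|<8\theta\alpha\mu$, and \eqref{eq:test} proves (c).

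\emph{Part (d).} Let the base agents form the torus $\mathbb Z_\ell^2$ with $\ell=\lceil2\pi/\delta\rceil$. Let $R_0$ and $C_0$ be $1-\delta$ times the shift in the first and second coordinate, respectively, plus $\delta\one\one\tp/\ell^2$. Put $\lambda(\phi)=1-(1-\delta)e^{-\ii\phi}$. For nonzero angles $\phi_1,\phi_2\in(2\pi/\ell)\mathbb Z$, the corresponding Fourier mode turns \eqref{eq:eig} into
\begin{equation}\label{eq:quad}
 (s+A)(s+B)+as=0,\qquad A=\tfrac\beta2\lambda(\phi_1),\quad B=\tfrac\gamma2\lambda(\phi_2),\quad a=\alpha L .
\end{equation}
Let $v_0=\min\{\beta,\gamma\}\sqrt\delta/2$. The grid of angles has spacing at most $\delta$, and $\im\lambda$ is $1$-Lipschitz. For small $\delta$ we can therefore choose $\phi_1,\phi_2\in(0,3\sqrt\delta]$ with
\[
 \im A-v_0\in[3\beta\delta,\tfrac72\beta\delta],\qquad\im B-v_0\in[3\gamma\delta,\tfrac72\gamma\delta].
\]
Also $0<\re A\le3\beta\delta$ and $0<\re B\le3\gamma\delta$. The sum $\arg(A-\ii v)+\arg(B-\ii v)$ is at least $\pi/2$ at $v=v_0$, and it is less than $\pi/2$ at $v=\min\{\im A,\im B\}$. At an intermediate $v$ it equals $\pi/2$. Then $s=-\ii v$ solves \eqref{eq:quad} for the value
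\[
 a_*=|A-\ii v|\,|B-\ii v|/v\le25\beta\gamma\delta^2/v_0=50\sigma\delta^{3/2}.
\]
The two roots $s_1,s_2$ of \eqref{eq:quad} satisfy the Hurwitz identity
\[
 \re s_1\,\re s_2\,|s_1+\bar s_2|^2=\re(A+B+a)\,\re\big((A+B+a)\overline{AB}\big)-(\im AB)^2 .
\]
The right side is a quadratic in $a$. It is positive at $0$ and vanishes at $a_*$. Its leading coefficient $\re AB$ is negative, because $\arg A$ and $\arg B$ lie in $(\pi/4,\pi/2)$. So for every $a>a_*$, one root has positive real part. Thus $\alpha L\le50\sigma\delta^{3/2}$. We finish with \eqref{eq:twin} and the root $s=-\alpha\mu$, as in (b).
\end{proof}

The second condition in \eqref{eq:steps} is void when $\omega=0$. For a common stepsize it produces the exponent $4/3$ in Corollary~\ref{cor:rate}. The next result shows that it cannot be dropped.

\begin{proposition}\label{prop:cubic}
There are absolute constants $c_1,K_1>0$ such that, for every $\nu\in(0,1)$, some network with $n=4$, $\tau\le3$ and overlap $\nu$ has the following property. Let $\omega\ge1$, $\beta=\gamma=\eta=b=1/(8(1+\omega))$, $f_i(x)=Lx^2/2$ and $x_i^0=1$. If the common stepsize satisfies $K_1\nu^{1/3}\le\alpha L/b\le c_1$, then $\sum_k\err_k=\infty$ with the erasure compressor. Without compression, the same parameters give linear convergence.
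\end{proposition}
\begin{proof}
The last claim is Theorem~\ref{thm:rate}(i) with $\omega=0$. Let the first three rows of $R$ be $\one_1\tp$ and the fourth be $\one_2\tp$. Let the first three columns of $C$ be $\pi_C=(\nu,\frac{1-\nu}2,\frac{1-\nu}2,0)\tp$ and the fourth be $\one_1$. Then $R^2=\one\one_1\tp$ and $C^2=\pi_C\one\tp$, so $\tau\le3$ and the overlap is $\nu$.

Put $a=\alpha L/b$, so that $\nu\le a^3$ if $K_1\ge1$. Suppose that $\sum_k\err_k<\infty$. The transfer matrix $\Psi$ from $E$ to $Y$ satisfies
\[
 (I+ab\,sG_CG_R)\Psi=\Phi_C .
\]
At $s=b$ we have $bG_C=\frac12I+\frac14C+\frac14\pi_C\one\tp$ and $bG_R=\frac12I+\frac14R+\frac14\one\one_1\tp$. Expanding in $a$ gives $\Psi_{12}=-a/64+O(a^2+\nu)$. By Lemma~\ref{lem:nec}, $M(\Psi)_{12}\gtrsim ba^2$.

At $s=ba\nu$, the matrices $bG_R^\perp$ and $bG_C^\perp$ are $O(1)$. The column $y=\Psi\one_1$ satisfies
\[
 y+\frac4\nu y_1\pi_C+ab\big(\pi_C\one\tp G_R^\perp y+G_C^\perp\one y_1+sG_C^\perp G_R^\perp y\big)=\one_1-\pi_C+O(a\nu).
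\]
For small $a$ this implies $|y|\lesssim1+|y_1|/\nu$. The first row then reads $5y_1=1+O(a)+O(a|y_1|)$, so $y_1=1/5+O(a)$. The second row gives $|y_2|\gtrsim1/\nu$. By Lemma~\ref{lem:nec}, $M(\Psi)_{21}\gtrsim ba/\nu$.

Since $\omega b\ge1/16$, we obtain $\omega^2\varrho(M(\Psi))^2\ge\omega^2M(\Psi)_{12}M(\Psi)_{21}\gtrsim a^3/\nu\ge K_1^3$. For large $K_1$ this contradicts Lemma~\ref{lem:nec}.
\end{proof}

\section{Conclusions}\label{sec:concl}

The averaging parameters of CPP need only be matched to the compressor, and $1/(1+\omega)$ is the exact threshold valid on all networks. With such parameters, the worst-case time constant of optimally tuned CPP is $\Theta((1+\omega)\kappa\tau/\nu)$ under smoothness and the PL inequality. With a common stepsize it is $\Theta((1+\omega)\kappa\tau^{3/2})$ for doubly stochastic weights and $\Theta((1+\omega)\kappa\tau)$ for a single weight matrix.

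Three questions are not settled here. Theorem~\ref{thm:region} does not decide the boundary case $\omega\varrho_*=1$. Our lower bound for arbitrary stepsizes uses one nonconvex local function; for strongly convex local functions we prove the lower bounds only for a common stepsize. Finally, for a common stepsize and freely tuned $\beta,\gamma,\eta$, we know only that the optimal exponent of $1/\nu$ lies between $1$ and $4/3$.

\section*{Supplementary Material}

\subsection*{A. Proof of Lemma~\ref{lem:univ}}

The matrix $M(\Phi_C)$ is the transpose of $M(\Phi_R)$ for $R=C\tp$ and $\beta=\eta=\gamma$. So it suffices to treat $\Phi_R$. We may assume that $R$ is positive. Indeed, the spectral radius of each finite truncation of $M(\Phi_R)$ is continuous in $R$, and these truncations increase to $M(\Phi_R)$.

Let $|v|_\pi^2=\sum_i\pi_{R,i}v_i^2$. By Jensen's inequality, $|Rv|_\pi\le|v|_\pi$. The coefficients of $\Phi_R\one_j$ are the vectors $D^k=X^k-U^k$, $k\ge1$, generated by
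\[
 X^{k+1}=(1-\beta)X^k+\beta RX^k,\quad U^{k+1}=(1-\eta)U^k+\eta X^k,\quad X^1=-\beta R\one_j,\quad U^1=-\eta\one_j .
\]
Put $\theta=\beta/\eta\le1$, $Z^1=0$ and $Z^{k+1}=(1-\beta)Z^k+\beta RU^k$. By induction, $X^k=(1-\theta)Z^k+\theta RU^k$. Convexity and the usual identity for averaged iterations give
\begin{align*}
 |U^{k+1}|_\pi^2&=(1-\eta)|U^k|_\pi^2+\eta|X^k|_\pi^2-\eta(1-\eta)|D^k|_\pi^2,\\
 |X^k|_\pi^2&\le(1-\theta)|Z^k|_\pi^2+\theta|U^k|_\pi^2,\\
 |Z^{k+1}|_\pi^2&\le(1-\beta)|Z^k|_\pi^2+\beta|U^k|_\pi^2 .
\end{align*}
Hence $|U^k|_\pi^2+\frac{1-\theta}\theta|Z^k|_\pi^2$ decreases by at least $\eta(1-\eta)|D^k|_\pi^2$ at step $k$. Its initial value is $\eta^2\pi_{R,j}$. Summing gives $\pi_R\tp M(\Phi_R)\le\frac\eta{1-\eta}\pi_R\tp$. Since $\pi_R$ is positive, the claim follows.\qed

\subsection*{B. Proof of Lemma~\ref{lem:area}}

Let $\Omega$ be a real antisymmetric matrix. Then $\Omega Q\tp=-(Q\Omega)\tp$, so the diagonal of $Q\Omega$ cancels in $Q\Omega+\Omega Q\tp$. Since $|Q\Omega|_1\le|\Omega|_1$, we obtain
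\begin{equation}\label{eq:area}
 |Q\Omega+\Omega Q\tp|_1\le2|\Omega|_1-2|\tr Q\Omega| .
\end{equation}

(a) By the triangle inequality we may take $u=\one_j$. Expanding $P\Omega P\tp$, and using \eqref{eq:area} and $\tr P\Omega=b\tr Q\Omega$, gives
\begin{equation}\label{eq:area2}
 |P\Omega P\tp|_1\le|\Omega|_1-2(1-b)|\tr P\Omega| .
\end{equation}
Define
\[
 u^k=P^k\one_j,\quad\delta^k=u^{k+1}-u^k,\quad v^k=2(I+P)^{-1}\delta^k,\quad\Omega^k=u^k(v^k)\tp-v^k(u^k)\tp .
\]
Then $\Omega^{k+1}=P\Omega^kP\tp$ and $v^k+v^{k+1}=2\delta^k$. Consequently,
\[
 \tr P\Omega^k=\langle u^{k+1},v^k\rangle-\langle u^k,v^{k+1}\rangle
 =2|\delta^k|^2+\langle u^k,v^k\rangle-\langle u^{k+1},v^{k+1}\rangle .
\]
The powers of $P$ converge, so $v^k\to0$. Sum over $k$, and use \eqref{eq:area2} and $|\Omega^0|_1=2\sum_{l\ne j}|v_l^0|$:
\[
 2\sum_k|\delta^k|^2\le|v_j^0|+\frac{|\Omega^0|_1}{2(1-b)}\le\frac{|v^0|_1}{1-b}.
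\]
Finally, $I+P=(2-b)I+bQ$ and $|\delta^0|_1\le2b$ imply $|v^0|_1\le2b/(1-b)$.

(b) Let $u^*$ be the conjugate transpose of $u$, and take entrywise imaginary parts $\Omega=\im(uu^*)$ and $\Theta=\im(\one_ju^*)$. Then $\Omega$ is antisymmetric, $|\Omega|_1\le|u|_1^2$, and $|\Theta|_1\le|u|_1$. From $bQu=(s+b)u-\one_j$ we get
\[
 bQ\Omega=(\re s+b)\Omega+(\im s)\re(uu^*)-\Theta .
\]
The matrix $\re(uu^*)$ is symmetric with trace $|u|^2$. Therefore
\[
 b|Q\Omega+\Omega Q\tp|_1\ge2(\re s+b)|\Omega|_1-2|u|_1,\qquad b|\tr Q\Omega|\ge|\im s|\,|u|^2-|u|_1 .
\]
Inserting both bounds in \eqref{eq:area} proves the claim.\qed

\subsection*{C. Proof of Lemma~\ref{lem:filters}}

Let $(1-r)T\le c_0$, and write $P=(1-b)I+bQ=(1-2b)I+2b\tilde Q$ with $\tilde Q=(I+Q)/2$. The hypothesis gives $|\tilde Q^t\one_j-\pi|_1\le2\cdot2^{-\lfloor t/\tau\rfloor}\le4\cdot2^{-t/\tau}$. Average over $t$ with the binomial distribution with parameters $k$ and $2b$. Since $1-2^{-1/\tau}\ge1/(2\tau)$, we obtain
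\begin{equation}\label{eq:mix}
 |P^k\one_j-\pi|_1\le4(1-1/T)^k .
\end{equation}
Now $G^\perp=\sum_kz^{-k-1}(P^k-\pi\one\tp)$. So $G^\perp$ has no poles in $|z|\ge r$, and $|G^\perp\one_j|_1\lesssim T$ and $\HH{G^\perp\one_j}^2\lesssim T$.

\emph{Pointwise bounds for $G^\perp$.} If $|s|\le1/T$, then $g=T$ and $g/\ell\ge T^2/2$, so the first two bounds in \eqref{eq:f1} hold. Let $|s|>1/T$ and $u=G\one_j$. Since $|\pi/s|_1=1/|s|\le g$, it suffices to prove
\[
 |u|_1\lesssim g\qquad\text{and}\qquad|u|^2\lesssim g/|s| .
\]
On the circle we have $-2\re s=|s|^2+1-r^2$. If $|s|^2\le b/T$, then $|u|_1\lesssim T=g$. If $|s|^2>b/T$, then $|s+b|^2-b^2=(1-b)|s|^2-b(1-r^2)\ge|s|^2/2$. The Neumann series of $(s+b-bQ)^{-1}$ then gives
\begin{equation}\label{eq:neu}
 |u|_1\le\frac1{|s+b|-b}\le\frac2{|s|}+\frac{4b}{|s|^2}\lesssim\frac{\sqrt\tau}{|s|}=g .
\end{equation}
This proves the first estimate. If $|s|\ge b$, then \eqref{eq:neu} gives $|u|^2\lesssim|s|^{-2}\le g/|s|$. If $1/T<|s|<b$, then $|\re s|\le|s|^2/2+c_0/T\le|s|/2$, so $|\im s|\ge|s|/2$. In this range the bounds just proved give $|s|^2|u|_1\lesssim b$ and $|u|_1\lesssim T$. Hence $|\re s|\,|u|_1\lesssim1$, and Lemma~\ref{lem:area}(b) yields $|s|\,|u|^2\lesssim|u|_1\lesssim g$.

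\emph{The other filters.} We have $HG=HG^\perp+\pi\one\tp/(s+1/T)$, $|H|\le5$ and $1/\ell\le g$. With Lemma~\ref{lem:hp}, this proves \eqref{eq:f1} for $HG$. Since $sG=(s+1/T)HG$, we get $|sG\one_j|^2\lesssim\ell g\lesssim\sqrt\tau$. The same bound follows for $\Phi=I-sG$.

Next, $\Phi=\sum_kz^{-k-1}P^k(I-P)$. Let $t_k=\sum_{l\ge k}|P^l(I-P)\one_j|^2$. Lemma~\ref{lem:area}(a) gives $t_0\le\frac{64}{49}b$. Applied to $u=P^k\one_j-\pi$ together with \eqref{eq:mix}, it gives $t_k\lesssim b(1-1/T)^{2k}$. Summation by parts shows that, for small $c_0$,
\[
 \HH{\Phi\one_j}^2=r^{-2}t_0+(r^{-2}-1)\sum_{k\ge1}r^{-2k}t_k\le\Big(\frac{64}{49}+O(c_0)\Big)b\le2b .
\]

\emph{Time reversal.} The support of $\pi$ is a closed set for the chain. If $\pi_i=0$, the left sides in \eqref{eq:f3} therefore vanish. On the support, define $Q^\dagger_{li}=Q_{il}\pi_l/\pi_i$. This matrix is column stochastic with stationary vector $\pi$. The identity $\varphi(Q)_{il}\pi_l=\pi_i\varphi(Q^\dagger)_{li}$ holds for every polynomial $\varphi$, and hence for the resolvent. It shows that $Q^\dagger$ satisfies the hypothesis of the lemma with the same $\tau$. It also turns \eqref{eq:f2} for $Q^\dagger$ into \eqref{eq:f3} for $Q$.\qed

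\end{document}
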